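\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Cbar}{\overline{\mathcal{C}}}
\newcommand{\Dbar}{\overline{\Delta}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\im}{im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{summary*}{Summary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title{A direct construction of model structures for coalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Drummond-Cole and Hirsh attach a model structure on conilpotent coalgebras to
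each twisting morphism from a cooperad to an operad. We give a short proof of
their theorem. Its only homotopical computation is an explicit contraction
inside the product of a coalgebra with a cofree coalgebra. In characteristic
zero this yields the theorem in full. In positive characteristic we show that
the original statement is false, and that the same proof works once the
splitting hypothesis is placed on the cooperad instead of its cobar
construction.
\end{abstract}

\maketitle

\section{Introduction}

Differential graded coalgebras have several useful notions of weak equivalence.
Getzler and Goerss~\cite{GG} use quasi-isomorphisms, as do Aubry and
Chataur~\cite{AC} and Yalin~\cite{Ya} in operadic settings. Quillen~\cite{Qu}
asks instead for a quasi-isomorphism of cobar constructions, and this choice
leads to the model structures of Hinich~\cite{Hi01},
Lef\`evre-Hasegawa~\cite{LH} and Vallette~\cite{Va}. The main theorem of
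Drummond-Cole and Hirsh~\cite[Theorem~3.11]{DH} interpolates between the two. It
assigns to any twisting morphism $\alpha$ from a cooperad $\Cc$ to an operad
$\Pp$ a model structure on conilpotent $\Cc$-coalgebras, with weak equivalences
and cofibrations detected by the cobar functor $\Omega_\alpha$.

Their proof has two substantial inputs. The first is Vallette's description of
the cofibrations, together with his factorization of coalgebra maps, which
passes through the bar--cobar resolution. The second is the left induction
theorem of~\cite{BHKKRS}, which rests on work of Makkai and
Rosick\'y~\cite{MR} and requires local presentability. Later proofs, by
Le~Grignou~\cite{LG} and by Le~Grignou and Roca~i~Lucio~\cite{LR}, construct
cylinder objects and again appeal to left induction, in the form given
in~\cite{HKRS}.

The proof below needs neither input, and it uses no resolutions, cylinders or
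spectral sequences. Given a map $X\to Y$, embed $X$ in an acyclic complex $V$
and factor the map as
\[
X\longrightarrow Y\times\Cc(V)\longrightarrow Y .
\]
The product is graded by the number $n$ of tensor factors taken from $V$, and
its piece with $n=0$ is $Y$. In characteristic zero, applying a contraction of
$V$ to each of the $n$ factors and dividing by $n$ contracts all the other
pieces. This homotopy does not change the weight in $\Cc$. For that reason the
projection to $Y$ is a weak equivalence for every $\alpha$ at once. Apart from
the model structure on $\Pp$-algebras, which is needed to state the theorem,
the only homotopy theory we quote is the small object argument and Ken Brown's
lemma.

The theorem of~\cite{DH} is also stated in positive characteristic, assuming
that $\Omega\Cc$ and $\Pp$ are $\Sigma$-split. That statement cannot be proved,
because it is false: Example~\ref{ex:counter} is a counterexample over every
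field of positive characteristic. We prove it with the hypothesis on
$\Omega\Cc$ replaced by a splitting condition on $\Cc$, which is automatic in
characteristic zero. We also give a necessary and sufficient condition for the
model structure to exist. The closest earlier result in positive characteristic
is that of~\cite{LR}, for quasi-planar cooperads. That work allows curvature
and needs no weight grading. Our condition, on the other hand, places no
restriction on how the differential interacts with the symmetric groups.

Most of the ingredients have earlier sources. For quasi-isomorphisms, the
factorization above and the reduction to small acyclic cofibrations are the
method of~\cite{GG} and~\cite{Ya}; the reduction goes back to
Bousfield~\cite{Bo}. The contraction and the splitting condition are modeled on
Hinich's treatment of coproducts of algebras~\cite[\S\S4.2--4.4]{Hi97}.
Building a cobar construction cell by cell along a filtration is standard;
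see~\cite{Hi01,LH,Va,LR}. The contribution here is the observation that these
elementary steps already handle every twisting morphism, together with the
results in positive characteristic.

\section{Summary of results}

\begin{summary*}
Work with chain complexes over a field, either unbounded or bounded below. Let
$\alpha$ be a twisting morphism from a connected weight graded cooperad $\Cc$
to an augmented operad $\Pp$. In positive characteristic, suppose that $\Cc$ is
split (Definition~\ref{def:split}) and that $\Pp$ is $\Sigma$-split. In
characteristic zero nothing further is assumed.

Conilpotent $\Cc$-coalgebras then form a model category in which
$\Omega_\alpha$ creates the weak equivalences and the cofibrations. The
cofibrations are the injections. Composing $\alpha$ with a map of such operads
produces a left Bousfield localization.

If $\Cc$ is not assumed split, the model structure exists exactly when
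$\Omega_\alpha$ sends $Y\times\Cc(V)\to Y$ to a quasi-isomorphism for all
coalgebras $Y$ and acyclic complexes $V$. In each positive characteristic this
fails for some finite-dimensional $\Cc$ with $\Omega\Cc$ $\Sigma$-split.
\end{summary*}

\section{Model category structures}

Our operadic conventions are those of~\cite{LV}, and the Koszul sign rule is in
force. Let $\Ch$ be the category of all chain complexes over a field $\kk$, or
of those concentrated in degrees at least $m$. It is a model category whose
weak equivalences are the quasi-isomorphisms and whose cofibrations are the
injections. In the bounded case we assume, as in~\cite[Remark~3.1]{DH}, that
the free algebra and cofree coalgebra functors preserve the bound. The two
cases are treated together.

Every complex embeds in an acyclic one, namely the cone of its identity. An
acyclic complex $V$ is a sum of two-term complexes. It therefore has a
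contraction $h$ with
\[
dh+hd=1,\qquad h^2=0,
\]
and chain maps into $V$ extend along injections.

An $\Sy$-module $M$ defines the functor
$M(U)=\bigoplus_n M(n)\otimes_{\Sy_n}U^{\otimes n}$. A homogeneous basis of $U$
splits $M(U)$ into summands indexed by multisets of basis elements. Any two
graded subspaces are spanned by subsets of a common basis, so
\begin{equation}\label{eq:schur}
\text{$M(-)$ preserves injections, directed unions and binary intersections.}
\end{equation}

Fix a cooperad $\Cc=\bigoplus_{w\ge0}\Cc^{(w)}$ with a connected weight
grading. Thus $\Cc^{(0)}$ is the unit $\Ii$, the decomposition $\delta$ and the
counit $\varepsilon$ preserve weight, and the differential does not increase
weight. Write $\Cbar$ for the part of positive weight. A \emph{coalgebra}
always means a conilpotent one, that is, a coalgebra $\Delta:X\to\Cc(X)$ over
the comonad $\Cc(-)$. We write $\Delta x=x+\Dbar x$ with $\Dbar x\in\Cbar(X)$.
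Colimits of coalgebras are computed in $\Ch$. A \emph{subcoalgebra} is a
subcomplex $S$ with $\Delta S\subset\Cc(S)$. Sums and images of subcoalgebras
are subcoalgebras, and so are binary intersections, by~\eqref{eq:schur}.

Call an operad $\Pp$ \emph{admissible} if its algebras form a model category
with weak equivalences and fibrations created in $\Ch$. The free algebra
functor is then left Quillen. Hinich~\cite[Theorem~4.1.1 and \S4.2]{Hi97} shows
that $\Sigma$-split operads are admissible, and that these include all operads
in characteristic zero and all symmetrizations of nonsymmetric operads. His
result, that $A\to A\amalg\Pp(V)$ is a quasi-isomorphism for contractible $V$,
is what the transfer requires in the bounded case as well. If $f:\Pp\to\Qq$ is
a map of admissible operads, restriction preserves fibrations and weak
equivalences, so its left adjoint $f_!$ is left Quillen.

A \emph{twisting morphism} is a map of augmented operads
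$\alpha:\Omega\Cc\to\Pp$, which we also view as a map $\Cbar\to\Pp$ of degree
$-1$. The cobar construction $\Omega_\alpha X$ is the free graded algebra
$\Pp(X)$, with differential given on generators by
\begin{equation}\label{eq:cobar}
dx=d_Xx-(\alpha\circ 1)\Dbar x .
\end{equation}
The functor $\Omega_\alpha$ is a left adjoint~\cite[\S\S11.2--11.3]{LV}.
Formula~\eqref{eq:cobar} shows that $f_!\Omega_\alpha\cong\Omega_{f\alpha}$.
When $f$ is the augmentation $\Pp\to\Ii$, this is the forgetful functor to
$\Ch$. A map of coalgebras is an \emph{$\alpha$-weak equivalence} if
$\Omega_\alpha$ sends it to a quasi-isomorphism.

We next describe the product of a coalgebra with a cofree coalgebra. Sorting
tensors by the number of factors from $V$ gives
\[
\Cc(U\oplus V)=\bigoplus_{n\ge0}\Cc_n(U)\otimes_{\Sy_n}V^{\otimes n},
\qquad
\Cc_n(U)=\bigoplus_{r\ge0}\Cc(n+r)\otimes_{\Sy_r}U^{\otimes r},
\]
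where $\Sy_r$ permutes the last $r$ inputs. Let
$\delta_n:\Cc_n(U)\to\Cc_n(\Cc(U))$ be the $\Sy_n$-equivariant map that applies
$\delta$ and keeps the terms in which each of the first $n$ inputs reaches the
root through an identity cooperation.

For a coalgebra $Y$ and a complex $V$, define two coalgebra maps
\[
u,v:\Cc(Y\oplus V)\longrightarrow\Cc(\Cc(Y)\oplus V),\qquad
u=\Cc(\Delta\oplus1),\quad v=\Cc(\pi)\,\delta,
\]
where $\pi=(\Cc(\pr_Y),\pr_V\varepsilon):\Cc(Y\oplus V)\to\Cc(Y)\oplus V$. The
map $\pi$ kills every tensor involving $V$, except for the elements of $V$
itself. Hence on the $n$th summand
\begin{equation}\label{eq:uv}
u=\Cc_n(\Delta)\otimes1,\qquad v=\delta_n\otimes1 .
\end{equation}

\begin{lemma}\label{lem:product}
The complex $Z=\ker(u-v)$ is a subcoalgebra of $\Cc(Y\oplus V)$. It is the
product $Y\times\Cc(V)$, with first projection $q=\pr_Y\varepsilon$. It
decomposes as $\bigoplus_{n\ge0}Z_n$ according to the number of factors from
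$V$, and $\Delta:Y\to Z_0$ is an isomorphism of coalgebras with $q\Delta=1$.
\end{lemma}

\begin{proof}
The coalgebra map $\Cc(\varepsilon\oplus1)$ is a left inverse of both $u$ and
$v$, so $uz=vz'$ forces $z=z'$. Thus $Z$ is the image under
$\Cc(\varepsilon\oplus1)$ of the subcoalgebra $\im u\cap\im v$.

A coalgebra map $T\to\Cc(Y\oplus V)$ is the same as a pair of chain maps
$\phi:T\to Y$ and $\psi:T\to V$. Its composites with $u$ and $v$ correspond to
$(\Delta\phi,\psi)$ and $(\Cc(\phi)\Delta,\psi)$. It therefore lands in $Z$
exactly when $\phi$ is a coalgebra map, which is the universal property of the
product.

The decomposition follows from~\eqref{eq:uv}. Finally, $Z_0$ consists of those
$z\in\Cc(Y)$ with $\Cc(\Delta)z=\delta z$. Applying the counit gives
$z=\Delta\varepsilon z$, and conversely $\Delta Y\subset Z_0$ by
coassociativity.
\end{proof}

The following definition provides a substitute for division by $n$. A reader
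interested only in characteristic zero may take $e_i=1/n$ throughout.

\begin{defi}\label{def:split}
The cooperad $\Cc$ is \emph{split} if, for all $n\ge1$ and $r\ge0$, there are
$\Sy_r$-equivariant linear endomorphisms $e_1,\dots,e_n$ of $\Cc(n+r)$,
preserving degree and weight, such that
\[
e_1+\dots+e_n=1,\qquad
\sigma e_i\sigma^{-1}=e_{\sigma(i)}\quad(\sigma\in\Sy_n),\qquad
\delta_ne_i=e_i\delta_n .
\]
In the last equation $e_i$ denotes the induced endomorphism of the functor
$\Cc_n$. The $e_i$ need not commute with the differential.
\end{defi}

\begin{thm}\label{thm:main}
Let $\alpha:\Omega\Cc\to\Pp$ be a twisting morphism, with $\Cc$ split and $\Pp$
admissible. Both conditions hold automatically in characteristic zero.
\begin{enumerate}
\item Coalgebras carry a model structure, the $\alpha$-model structure, for
which $\Omega_\alpha$ is a left Quillen functor.
\item Its weak equivalences and its cofibrations are created by
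$\Omega_\alpha$. The cofibrations are exactly the injections, and so do not
depend on $\alpha$.
\item Let $f:\Pp\to\Qq$ be a map of admissible augmented operads, and put
$\beta=f\alpha$. The $\beta$-model structure is a left Bousfield localization
of the $\alpha$-model structure: it has the same cofibrations, and its weak
equivalences include the $\alpha$-weak equivalences. In particular the identity
is left Quillen from the $\alpha$-structure to the $\beta$-structure, and
$f_!\Omega_\alpha\cong\Omega_\beta$ as left Quillen functors.
\end{enumerate}
\end{thm}

Splitness enters the proof at a single point, and the rest of the argument
gives an exact criterion.

\begin{prop}\label{prop:criterion}
Let $\Pp$ be admissible, and do not assume that $\Cc$ is split. The conclusions
of Theorem~\ref{thm:main} hold if
\begin{equation}\tag{$*$}\label{eq:star}
\begin{gathered}
q:Y\times\Cc(V)\to Y\text{ is an $\alpha$-weak equivalence}\\
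\text{for every coalgebra $Y$ and every acyclic complex $V$.}
\end{gathered}
\end{equation}
Conversely, \eqref{eq:star} holds if there is a model structure with weak
equivalences and cofibrations created by $\Omega_\alpha$.
\end{prop}

Both statements are proved in Section~\ref{sec:proof}.

\section{Examples}

\subsection{Split cooperads}

In characteristic zero every cooperad is split, with $e_i=1/n$. The next two
examples work over any field.

\begin{example}
Suppose that, after forgetting the differential, $\Cc$ is the symmetrization of
a weight graded nonsymmetric cooperad. Then $\Cc(n+r)$ is a direct sum indexed
by the left-to-right orderings of the inputs. Let $e_i$ be the projection onto
the summands in which $i$ is the leftmost of $1,\dots,n$. Decomposition
preserves the left-to-right order, so $\Cc$ is split. This covers coassociative
coalgebras. It also covers cooperads concentrated in arity one, whose
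coalgebras are comodules.
\end{example}

\begin{example}
A retract of a split weight graded cooperad is split, even if the retraction
ignores differentials: compose the $e_i$ with the inclusion and the retraction.
Now let $\Qq$ be an augmented operad with $\Qq(0)=0$ such that each $\Qq(n)$ is
degreewise projective over $\kk[\Sy_n]$, as happens when $\Qq$ is
$\Sigma$-split. Give the bar construction $B\Qq$ its weight grading by number
of vertices. Without its differential, it is a retract of the cofree
conilpotent cooperad on a free $\Sy$-module. So $B\Qq$ is split by the previous
example.
\end{example}

\subsection{A counterexample in positive characteristic}

The hypotheses of~\cite[Theorem~3.11]{DH} are that $\Cc$ is conilpotent and
connected weight graded, and that $\Omega\Cc$ and $\Pp$ are $\Sigma$-split. We
show that they do not suffice.

\begin{example}\label{ex:counter}
Let $\kk$ have characteristic $p>0$. Let $\Cbar$ be the free $\Sy$-module on
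six elements, as follows.
\[
\begin{array}{c|ccc}
 & \lambda,\ \lambda' & \mu,\ \mu' & \rho,\ \rho'\\ \hline
\text{arity} & p+1 & 2 & p+2\\
\text{weight} & 1 & 1 & 2\\
\text{degrees} & 2,\ 3 & 2,\ 3 & 3,\ 4
\end{array}
\]
Put $d\lambda'=\lambda$, $d\mu'=\mu$ and $d\rho'=\rho$. Declare all the
generators primitive except $\rho'$, whose reduced decomposition is
\[
(1-g)(\lambda\circ_{p+1}\mu),
\]
where $g$ permutes the first $p$ inputs cyclically. Since $\lambda$ and $\mu$
are primitive cycles, this is coassociative and compatible with $d$. We obtain
a finite-dimensional conilpotent cooperad with a connected weight grading.

In $\Omega\Cc$, the boundary of $s^{-1}\rho'$ is $\pm s^{-1}\rho$ plus an
expression in $s^{-1}\lambda$ and $s^{-1}\mu$. So $\Omega\Cc$ is freely
generated by $s^{-1}\lambda'$, $s^{-1}\mu'$, $s^{-1}\rho'$ and their three
boundaries. It is therefore the symmetrization of a free nonsymmetric
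differential graded operad, and hence $\Sigma$-split.

Let $Y=\kk y$, with $|y|=0$ and $\Dbar y=0$. Let $V$ have basis $a,b$, with
$|a|=0$ and $db=a$. The maps $u$, $v$ and $d$ preserve the total weight, the
number of factors $y$, and the number of factors from $V$. Consider the part of
$\Cc(Y\oplus V)$ of weight two with two factors $y$ and $p$ factors from $V$.
It is a direct sum of copies of the complex
$\langle\rho,\rho'\rangle\otimes V^{\otimes p}$, one for each choice of the two
inputs carrying $y$.

On this part, $v-u$ comes from the reduced decomposition of $\rho'$. It
vanishes unless both inputs of $\mu$ carry $y$, that is, unless the two chosen
inputs are the last two. On that copy it is given, for $x\in V^{\otimes p}$, by
\[
\rho\otimes x\longmapsto0,\qquad
\rho'\otimes x\longmapsto\lambda\otimes(1-g^{\pm1})x\otimes\mu(y,y),
\]
where the exponent depends only on the convention for the action. Since
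$\lambda$ and $\mu$ generate free modules, Lemma~\ref{lem:product} shows that
the complex $Z_p$ has the direct summand
\[
K=\bigl(\rho\otimes V^{\otimes p}\bigr)\oplus
\bigl(\rho'\otimes(V^{\otimes p})^g\bigr).
\]
The first term is an acyclic subcomplex of $K$, and the quotient is a shift of
the complex of invariants $(V^{\otimes p})^g$. The invariants of degree zero
are spanned by $a^{\otimes p}$. Those of degree one are spanned by the sum of
the $p$ words containing a single $b$, whose boundary is
$p\,a^{\otimes p}=0$. Hence $K$ is not acyclic, and $q:Y\times\Cc(V)\to Y$ is
not a quasi-isomorphism.

For admissible $\Pp$, every $\alpha$-weak equivalence is a quasi-isomorphism,
by Lemma~\ref{lem:cells}(c) applied to the augmentation. So \eqref{eq:star}
fails. By Proposition~\ref{prop:criterion}, the $\alpha$-model structure does
not exist for any twisting morphism from $\Cc$ to a $\Sigma$-split operad. This
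includes the identity of $\Omega\Cc$ and the augmentation $\Omega\Cc\to\Ii$.
\end{example}

\begin{remark}
The step of~\cite{DH} that fails is the extension of Vallette's factorization
to positive characteristic. The map $q$ lifts against injections. If it
factored as an injection followed by a weak equivalence, it would be a retract
of that weak equivalence.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

Fix $\alpha:\Omega\Cc\to\Pp$ with $\Pp$ admissible. An \emph{acyclic injection}
is an injective $\alpha$-weak equivalence. Filter each coalgebra $Y$ by the
subcomplexes
\[
F_wY=\Delta^{-1}\bigl(\Cc^{(\le w)}(Y)\bigr),\qquad F_{-1}Y=0 .
\]
Their union is $Y$, and $F_wX=X\cap F_wY$ for a subcoalgebra $X$. Moreover,
\begin{equation}\label{eq:filtration}
\Dbar(F_wY)\subset\Cbar(F_{w-1}Y).
\end{equation}
Indeed, for $y\in F_wY$ the element $\Cc(\Delta)\Delta y=\delta\Delta y$ has
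total weight at most $w$. Its part with a root of positive weight is
$\Cbar(\Delta)\Dbar y$. By~\eqref{eq:schur}, this part lies in
\[
\Cbar(\Delta Y)\cap\Cbar\bigl(\Cc^{(\le w-1)}(Y)\bigr)=\Cbar(\Delta F_{w-1}Y),
\]
and $\Cbar(\Delta)$ is injective. This proves~\eqref{eq:filtration}.

\begin{lemma}\label{lem:cells}
\leavevmode
\begin{enumerate}
\item[(a)] A map of coalgebras is injective if and only if $\Omega_\alpha$
sends it to a cofibration.
\item[(b)] An inclusion $X\subset Y$ is an $\alpha$-weak equivalence if
$F_wY/F_wX$ is acyclic for all $w$.
\item[(c)] If $f:\Pp\to\Qq$ is a map of admissible augmented operads, every
$\alpha$-weak equivalence is an $f\alpha$-weak equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $X\subset Y$, put $Y_w=X+F_wY$. By~\eqref{eq:filtration}, these are
subcoalgebras with $\Dbar Y_w\subset\Cbar(Y_{w-1})$. Fix $w\ge0$, and inside
$\Omega_\alpha Y_w$ put
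\[
A=\Omega_\alpha Y_{w-1},\qquad W=A+Y_w .
\]
By~\eqref{eq:cobar}, $W$ is a subcomplex and $W/A\cong Y_w/Y_{w-1}$ as
complexes. A map of graded algebras out of $\Pp(Y_w)$ is freely determined on
$Y_w$, and it is a chain map as soon as it commutes with $d$ there. So an
algebra map out of $\Omega_\alpha Y_w$ is the same as an algebra map out of $A$
together with an extension to a chain map on $W$.

In other words, $A\to\Omega_\alpha Y_w$ is the pushout of $\Pp(A)\to\Pp(W)$
along the structure map $\Pp(A)\to A$. It is thus a cofibration, and an acyclic
one if $Y_w/Y_{w-1}$ is acyclic. Composing over all $w$ shows that
$\Omega_\alpha X\to\Omega_\alpha Y$ is a cofibration. Since
$Y_w/X\cong F_wY/F_wX$, the hypothesis of (b) makes every $Y_w/Y_{w-1}$
acyclic, and (b) follows.

For the converse in (a), induce along $\Pp\to\Ii$. This left Quillen functor
takes $\Omega_\alpha\phi$ to the chain map $\phi$, and cofibrations in $\Ch$
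are injective.

For (c), note that every $\Omega_\alpha X$ is cofibrant by (a). Ken Brown's
lemma~\cite[Lemma~1.1.12]{Ho} says that a left Quillen functor preserves weak
equivalences between cofibrant objects. Apply it to $f_!$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:contract}
If $\Cc$ is split, then \eqref{eq:star} holds.
\end{lemma}

\begin{proof}
Let $Z=Y\times\Cc(V)$ be as in Lemma~\ref{lem:product}. It suffices to show
that the section $Y\cong Z_0\subset Z$ of $q$ is an $\alpha$-weak equivalence.
Since $\delta$ preserves weight and $\Cc(\varepsilon)\delta=1$, we have
$F_w\Cc(U)=\Cc^{(\le w)}(U)$ for any complex $U$. Thus
\[
F_wZ=\bigoplus_{n\ge0}F_wZ_n,\qquad\text{where}\quad
F_wZ_n=Z_n\cap\Cc^{(\le w)}(Y\oplus V).
\]
By Lemma~\ref{lem:cells}(b), it is enough to prove that $F_wZ_n$ is acyclic for
$n\ge1$.

Choose a contraction $h$ of $V$ with $h^2=0$, and let $h_i$ apply $h$ to the
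$i$th factor of $V^{\otimes n}$. For any complex $U$, the operator
\[
H=\sum_{i=1}^ne_i\otimes h_i\qquad\text{on}\quad\Cc_n(U)\otimes V^{\otimes n}
\]
commutes with $\Sy_n$, so it descends to the coinvariants. It is natural in
$U$, and $e_i$ commutes with $\delta_n$. Hence~\eqref{eq:uv} gives $uH=Hu$ and
$vH=Hv$. As $H$ also preserves weight, it preserves $F_wZ_n$. From $[d,h_i]=1$
and $\sum e_i=1$ we get
\[
dH+Hd=1+N,\qquad N=\sum_{i=1}^n[d,e_i]\otimes h_i .
\]
When $e_i=1/n$ we have $N=0$. In general the $h_i$ anticommute and square to
zero, so any product of $n+1$ of them vanishes and $N^{n+1}=0$. Thus $dH+Hd$ is
a null-homotopic automorphism of $F_wZ_n$, and this complex is acyclic.
\end{proof}

It remains to prepare for the small object argument. By
Lemma~\ref{lem:cells}(a), the acyclic injections are the maps that the left
adjoint $\Omega_\alpha$ sends to acyclic cofibrations. They are therefore
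closed under pushouts and transfinite compositions. Fix an infinite cardinal
$\kappa$ at least the total dimension of $\Pp$, and call a coalgebra
\emph{small} if its dimension is at most $\kappa$. Let $J$ be a set of
representatives for the isomorphism classes of acyclic injections between small
coalgebras.

\begin{lemma}\label{lem:small}
A map with the right lifting property against $J$ has it against every acyclic
injection.
\end{lemma}

\begin{proof}
Every element of a coalgebra lies in a subcoalgebra of countable dimension. To
build one, start with the homogeneous components of the element. Then
repeatedly adjoin, for each element $x$ already chosen, $dx$ and the finitely
many homogeneous elements in an expression for $\Delta x$. So a coalgebra is
the directed union of its small subcoalgebras, and a sum of at most $\kappa$ of
these is again small.

Let $X\subset Y$ be an acyclic injection and let $y\in Y$. We claim that $y$
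lies in a small subcoalgebra $S$ for which $X\cap S\subset S$ is an acyclic
injection. For small $S\subset Y$, the complex
\[
Q(S)=\Omega_\alpha S/\Omega_\alpha(X\cap S)
\]
has dimension at most $\kappa$. The colimit of the $Q(S)$ is the acyclic
complex $\Omega_\alpha Y/\Omega_\alpha X$, so each homology class of $Q(S)$
dies at some larger small subcoalgebra. Summing these over a basis of the
homology gives a small $S'\supset S$ such that $Q(S)\to Q(S')$ is zero on
homology. Start with a small subcoalgebra containing $y$, iterate this step,
and take the union $S$ of the resulting sequence. Then $S$ is small and $Q(S)$
is acyclic, which proves the claim. Note that $X\subset X+S$ is then a pushout
of a map in $J$.

Now consider a lifting problem between $X\subset Y$ and the given map. By
Zorn's lemma there is a maximal partial lift among those defined on
subcoalgebras $X'\supset X$ for which $X\subset X'$ is an acyclic injection. By
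two-out-of-three, $X'\subset Y$ is an acyclic injection too. If some $y$ lay
outside $X'$, the claim would extend the lift along an acyclic injection
$X'\subset X'+S$ with $y\in S$. Hence $X'=Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and
Proposition~\ref{prop:criterion}]
Let $V$ be acyclic. Chain maps into $V$ extend along injections, so the
projection $q:Y\times\Cc(V)\to Y$ has the right lifting property against all
injections of coalgebras. In a model structure with weak equivalences and
cofibrations created by $\Omega_\alpha$, Lemma~\ref{lem:cells}(a) makes $q$ an
acyclic fibration. This proves that \eqref{eq:star} is necessary.

From now on assume \eqref{eq:star}. By Lemma~\ref{lem:contract} this covers the
case of split $\Cc$. Take the $\alpha$-weak equivalences as weak equivalences
and the injections as cofibrations. Take as fibrations the maps with the right
lifting property against acyclic injections. The two-out-of-three and retract
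axioms are immediate, and colimits exist.

\emph{Limits.} Given a diagram of coalgebras $X_j$, let $L$ be its limit in
$\Ch$. Let $E$ be the sum of all subcoalgebras of $\Cc(L)$ on which every
composite $\Cc(L)\to L\to X_j$ is a coalgebra map. This condition is linear, so
$E$ satisfies it as well. A cone of coalgebra maps $T\to X_j$ induces a unique
coalgebra map $T\to\Cc(L)$ over the $X_j$, and its image is one of these
subcoalgebras. So $E$ is the limit.

\emph{Factorizations.} Given $\phi:X\to Y$, embed $X$ in the cone $V$ of its
identity. This embedding and $\phi$ define a factorization
\begin{equation}\label{eq:factor}
X\xrightarrow{\ i\ }Y\times\Cc(V)\xrightarrow{\ q\ }Y .
\end{equation}
The map $i$ is injective because its composite to $V$ is. The map $q$ is a
fibration by the first paragraph, and a weak equivalence by~\eqref{eq:star}.

For the other factorization, observe that a map from a small coalgebra into the
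union of a chain of subcoalgebras of cofinality greater than $\kappa$ lands in
one member of the chain. So the small object
argument~\cite[Theorem~2.1.14]{Ho} applies to $J$. It factors any map as a
transfinite composite of pushouts of maps in $J$, followed by a map with the
right lifting property against $J$. The first is an acyclic injection, and the
second is a fibration by Lemma~\ref{lem:small}.

\emph{Lifting.} One lifting axiom is the definition of fibrations. For the
other, let $\phi$ be a fibration and a weak equivalence, and factor it as
in~\eqref{eq:factor}. Then $i$ is an acyclic injection by two-out-of-three, so
$\phi$ lifts against $i$ and is a retract of $q$. Therefore $\phi$ lifts
against all injections.

This establishes the model structure. By Lemma~\ref{lem:cells}(a) and the
definition of weak equivalences, $\Omega_\alpha$ creates cofibrations and weak
equivalences, and in particular it is left Quillen. This proves (1) and (2).
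For (3), Lemma~\ref{lem:cells}(c) shows that $\alpha$-weak equivalences are
$\beta$-weak equivalences. So \eqref{eq:star} holds for $\beta$, and the
$\beta$-model structure exists. Its cofibrations are again the injections, and
$f_!\Omega_\alpha\cong\Omega_\beta$ by~\eqref{eq:cobar}.
\end{proof}

\end{document}
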